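\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\q}{\mathbf q}
\newcommand{\qq}{\langle q\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\wk}{\lessapprox}
\newcommand{\Aa}{A^{ap}}
\newcommand{\fa}{\phi^{ap}}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Asymptotics and scattering for massive Maxwell-Klein-Gordon]{A short proof of asymptotics and scattering for massive Maxwell-Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of X.~Chen on small solutions of the massive Maxwell-Klein-Gordon system in the Lorenz gauge: the asymptotic expansion of solutions with nonzero charge, and the existence of solutions with prescribed scattering data. The forward argument is a single bootstrap, built on a gauge covariant oscillator equation along timelike rays, and it includes global existence. The identities for the charge follow from the Li\'enard-Wiechert formula. The backward argument is one contraction on flat time slices, around a potential that satisfies the gauge condition exactly.
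\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the massive Maxwell-Klein-Gordon (mMKG) system
\begin{equation}\label{mkg}
\pa^\nu(\pa_\mu A_\nu-\pa_\nu A_\mu)=J_\mu:=\Im(\phi\,\overline{D_\mu\phi}),\qquad D^\mu D_\mu\phi=\phi,\qquad D_\mu=\pa_\mu+iA_\mu ,
\end{equation}
on $\mathbb R^{3+1}$ with metric $\mathrm{diag}(-1,1,1,1)$. In the Lorenz gauge $\Lambda:=\pa^\mu A_\mu=0$ it takes the reduced form
\begin{equation}\label{red}
-\Box A_\mu=J_\mu,\qquad (1-\Box)\phi=N:=2iA^\mu\pa_\mu\phi-A^\mu A_\mu\phi,\qquad \Box=-\pa_t^2+\triangle_x .
\end{equation}
Every solution of \eqref{red} satisfies
\begin{equation}\label{gauge}
\Box\Lambda=-\pa^\mu J_\mu=|\phi|^2\Lambda ,
\end{equation}
so the gauge condition propagates.

Decay of small solutions was proved by Psarelli \cite{P} for compactly supported data, and by Klainerman-Wang-Yang \cite{KWY} and Fang-Wang-Yang \cite{FWY} without that restriction. Building on these works and on \cite{CL}, Chen \cite{C} found the asymptotic profile of such solutions (the forward problem) and constructed solutions with a given profile (the backward problem). Our purpose is to prove both results more simply. We use no result of \cite{C,CL,KWY,FWY}. Besides textbook material on wave equations, Sobolev spaces and the Radon transform, we quote only one elliptic estimate and the Strichartz estimates.

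\subsection{Main results}
Write
\[
r=|x|,\quad \om=x/r,\quad q=r-t,\quad y=x/t,\quad \tau=\sqrt{t^2-r^2},\quad \si=1-|y|^2=\tau^2/t^2 .
\]
For a covector $V$ let $V_L=V_0+\om^iV_i$ and $V^\tau=V^\mu\pa_\mu\tau=-x^\mu V_\mu/\tau$. The measure on the unit hyperboloid is $dH_1=\si^{-2}dy$. Fix smooth cutoffs with $\chi=1$ on $(-\infty,\frac12]$, $\chi=0$ on $[\frac34,\infty)$, $\chi_{ex}=0$ on $(-\infty,-1]$ and $\chi_{ex}=1$ on $[2,\infty)$. The amplitudes $a_\pm(y)$ below are extended by zero to $|y|\ge1$.

We prescribe $(A_i,\pa_tA_i,\phi,\pa_t\phi)=(a_i,\dot a_i,\phi_0,\dot\phi_0)$ at $t=2$. The constraints then determine $A_0$, $\pa_tA_0$ and the charge $\q_0=\frac1{4\pi}\int J_0\,dx$. With $\|\psi\|_{H^{k,s}}^2=\sum_{|I|\le k}\int\langle r\rangle^{s+2|I|}|\nabla^I\psi|^2dx$, we assume for some $1<\gamma_0<3$ that
\begin{equation}\label{data}
\|a_i\|_{H^{10,\gamma_0-2}}+\|\dot a_i\|_{H^{9,\gamma_0}}+\|\langle r\rangle^9\phi_0\|_{H^{10}}+\|\langle r\rangle^9\dot\phi_0\|_{H^9}\le\ep .
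\end{equation}
Let $A^C_\mu=\q_0\chi_{ex}(q)r^{-1}\delta_{0\mu}$, and let $A^{Lin}$ be the free wave with the same Cauchy data as $A-A^C$.

\begin{thm}[Asymptotics]\label{T1}
Let $0<\delta<\frac14$ and let $\ep$ be small. Then the solution in the Lorenz gauge exists for all $t\ge2$, and
\begin{align}
A_\mu&=\frac{U_\mu(y)}\tau+\chi\Big(\frac\qq r\Big)\frac{F^R_\mu(q,\om)}r+A^{Lin}_\mu+O(\ep(t+r)^{-2+\delta}),&&t-r\ge4,\label{e1}\\
A_\mu&=\frac{F^I_\mu(q,\om)}r+\frac{\q_0\delta_{0\mu}}r+A^{Lin}_\mu+O(\ep(t+r)^{-2+\delta}),&&t-r\le4,\ r\ge1,\label{e2}\\
\phi&=\tau^{-\frac32}e^{iU(y)\ln\tau+ih}\big(e^{i\tau}a_+(y)+e^{-i\tau}a_-(y)\big)+O(\ep(t+r)^{-\frac52+\delta}).\label{e3}
\end{align}
Here $U_\mu$ is determined by $a_\pm$ through \eqref{Umu}, $U=U^\tau$, and
\[
|h|\les\ep,\qquad |a_\pm|\les\ep\si^{\frac74-\delta},\qquad |F^R|\les\ep\qq^{-1+\delta},\qquad |F^I|\les\ep\qq^{-1+\delta}\ \text{ for } q\ge-4.
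\]
The function $\si^{-1/2}U_\mu$ has boundary values $\mathcal U_\mu(\om)$ on $|y|=1$. Moreover $rA_L\to\q_0$ as $r\to\infty$ with $q,\om$ fixed, and
\begin{equation}\label{charge}
\q_0=\mathcal U_L(\om)=\frac1{4\pi}\int\big(|a_-|^2-|a_+|^2\big)\,dH_1 .
\end{equation}
\end{thm}

\begin{remark}
In \cite{C} the bound on $a_\pm$ has the weaker exponent $\frac54-\delta$. Also, the phase correction of $a_-$ is printed there with the opposite sign, in both theorems. The transport equations derived in \cite[\S4.3]{C} give the same sign for the two modes, as gauge covariance requires (compare \cite[Theorem 1.3]{HIS}). We state the corrected form.
\end{remark}

\begin{remark}
Theorem 1 of \cite{C} leaves the weighted norm unspecified. For the potential, \eqref{data} uses the spaces of \cite[\S4.1]{C}. The weights on $\phi_0,\dot\phi_0$ make the energies of the boosted fields finite, which \cite[\S3]{C} also needs. The norm $H^{k,\gamma_0}$ alone would not suffice for $\phi$. Indeed, a real free Klein-Gordon field solves \eqref{mkg} with $A=0$. If $\dot\phi_0=0$ and $\widehat{\phi_0}=|\xi|^{-b}\chi(|\xi|)$ with $0<2b<3-\gamma_0$, then $\phi_0\in H^{k,\gamma_0}$ for all $k$, but $\phi(t,0)$ oscillates with amplitude of order $t^{-(3-b)/2}$.
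\end{remark}

For the backward problem we are given $a_\pm(y)$ and real $F_\mu(q,\om)$ such that, for some $0<\gamma<\frac12$,
\begin{equation}\label{sd}
|\nabla_y^Ia_\pm|\le\ep\si^{\frac74-|I|},\qquad |(\qq\pa_q)^k\pa_\om^KF_\mu|\le\ep\qq^{-1+\gamma},\qquad |I|\le5,\quad k+|K|\le5 .
\end{equation}
This is the weakest case of the hypothesis in \cite{C}. To any pair $a_\pm$ we associate
\begin{equation}\label{Jinf}
\rho=|a_-|^2-|a_+|^2,\qquad \q_\infty=\frac1{4\pi}\int\rho\,dH_1,\qquad J^\infty_\mu=\tau^{-3}\rho(y)\,\pa_\mu\tau ,
\end{equation}
and the solution $A^M$ of $-\Box A^M=J^\infty$ with zero data at $t=2$.

\begin{prop}\label{P1}
If $|a_\pm|\les\ep\si^{5/4}$, then $A^M_\mu=U_\mu(y)/\tau$ for $t-r\ge4$, where $\si^{-1/2}U_\mu=O(\ep^2)$ extends continuously to $|y|\le1$ with boundary values $\mathcal U_\mu$. As $r\to\infty$, $rA^M_\mu$ converges locally uniformly in $(q,\om)$ to a function $F^M_\mu=O(\ep^2)$, which equals $\mathcal U_\mu$ for $q\le-4$ and vanishes for $q\ge0$. Furthermore
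\begin{equation}\label{FML}
F^M_L(q,\om)=\frac1{4\pi}\int_{y\cdot\om>1+q/2}\rho\,dH_1,\qquad\text{and in particular}\quad \mathcal U_L=\q_\infty .
\end{equation}
\end{prop}

The gauge condition at null infinity is
\begin{equation}\label{comp}
F_L+F^M_L+\q_\infty\chi_{ex}(q)=\q_\infty ,
\end{equation}
and the profile to be attained is
\[
A^{(0)}_\mu=A^M_\mu+\chi\Big(\frac\qq r\Big)\frac{F_\mu}r+\frac{\q_\infty\chi_{ex}(q)\delta_{0\mu}}r,\qquad
\phi^{(0)}=\tau^{-\frac32}e^{iU\ln\tau}\big(e^{i\tau}a_++e^{-i\tau}a_-\big).
\]
Below, $\Om$ stands for the rotations and boosts.

\begin{thm}[Scattering from infinity]\label{T2}
Assume \eqref{sd} and \eqref{comp}, let $\frac12<\la<\min\{\frac23,1-\gamma\}$, and let $\ep$ be small. Then \eqref{mkg} has a solution on $t\ge0$ in the Lorenz gauge such that, for $t\ge10$,
\begin{equation}\label{conv}
\|\pa^{\le1}(A-A^{(0)})(t)\|_{L^2}\les\ep t^{\frac12-\la},\qquad \|\pa^{\le1}(\phi-\phi^{(0)})(t)\|_{L^2}\les\ep t^{-\la}.
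\end{equation}
If in addition
\begin{equation}\label{sd2}
|\Om^Ia_\pm|\le\ep\si^{\frac74},\qquad|I|\le5,
\end{equation}
then every $\frac12<\la<1-\gamma$ is allowed, and also
\begin{equation}\label{conv2}
|A-A^{(0)}|\les\frac{\ep t^{\frac14-\la}}{t+r},\qquad |\phi-\phi^{(0)}|\les\begin{cases}\ep t^{-\frac32-\la},&r<t,\\ \ep r^{-1}t^{-\la},&r\ge t.\end{cases}
\end{equation}
\end{thm}

\begin{remark}\label{R3}
The profile in \cite{C} contains a further term of order $r^{-2}$, and has $\int(A^{(0)})^\tau d\tau$ in place of $U\ln\tau$. We check in Section \ref{rem} that Theorem \ref{T2} holds for that profile as well. The theorem in \cite{C} asserts that the differences are of lower order, without a rate, and we have not optimized ours.
\end{remark}

\begin{remark}
The proof in \cite[\S5]{C} treats \eqref{sd2} as a consequence of \eqref{sd} and relies on it throughout. Read literally, \eqref{sd} gives only $|\Om^Ia_\pm|\les\ep\si^{7/4-|I|}$. Theorem \ref{T2} therefore covers both readings. The pointwise bounds are claimed only under \eqref{sd2}.
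\end{remark}

\subsection{Related works}
For the massless system, the forward problem is treated in \cite{CKL}, where the relation $rA_L\to\q_0$ appears, and the backward problem in \cite{He,DMWY}. See also \cite{LS}. For the Maxwell-Dirac system see \cite{FST,HIS,ChoLee}.

Several of our tools come from earlier work. The oscillator equation along rays is due to Klainerman \cite{K}. Its use to recover sharp decay, the hierarchy of growth rates, and identities like \eqref{cone} are taken from LeFloch-Ma \cite{LM1,LM2}. Covariant differentiation along rays amounts to the gauge $x^\mu A_\mu=0$ used by Psarelli \cite{P}, and Herdegen \cite{H1} removes the logarithmic phase in a similar way. Pairing an $\dot H^{1/2}$ bound on the potential with $L^6$ decay of the matter field follows Herr-Ifrim-Spitz \cite{HIS}. Lemma \ref{wave} is of a standard type \cite{L,CKL}. The description of the potential by moving Coulomb fields and plane waves is classical, and is developed by Herdegen \cite{H1,H2}. Final value problems were solved with Strichartz estimates by Ginibre-Velo \cite{GV}, and our use of the norm $L^2_tL^\infty_x$ is modeled on Ponce-Sideris \cite{PS}. Recently Borges \cite{B} solved the backward problem for a Dirac-wave system by a contraction on flat slices, for sufficiently regular and decaying profiles.

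\subsection{Idea of proof}
\subsubsection{Global existence}
We commute \eqref{red} with ordinary vector fields and use two unweighted norms: the energy of $\phi$ and the $L^3$ norm of $A-A^C$. Outside the light cone the Klein-Gordon equation is, up to good terms, an elliptic equation in $r$, and the maximum principle gives decay. This replaces the exterior and interior theories of \cite{KWY,FWY} and their higher order versions in \cite{C}.

\subsubsection{Asymptotics}
Inside the cone, $(D_\tau^2+1)(t^{3/2}\phi)$ is integrable along each ray. This closes the bootstrap and also gives the expansion of $\phi$. No oscillating term has to be removed, so no improved estimate on $\pa_\tau A$ is needed. The current $J^\infty$ is a superposition of uniformly moving point charges. A charge of velocity $z$ has radiation field proportional to $(1,-z)/(1-z\cdot\om)$, whose $L$ component is $1$. This proves Proposition \ref{P1}, and \eqref{charge} follows from it.

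\subsubsection{Scattering from infinity}
We add to $A^M$ an explicit free wave. By the Radon inversion formula, \eqref{comp} makes the sum exactly divergence free. The correction is found by a contraction, which needs no vector fields to give \eqref{conv} and two to give \eqref{conv2}.

\section{Notations, Preliminaries}

Throughout, $t\ge2$, $\nabla$ is the spatial gradient, and $\pa=(\pa_t,\nabla)$. Implicit constants may depend on the fixed exponents but not on $\ep$.

\subsection{Vector fields}
The letter $R$ denotes a rotation $\Om_{ij}=x_i\pa_j-x_j\pa_i$, the letter $\Om$ a rotation or a boost $\Om_{0i}=t\pa_i+x_i\pa_t$, and $Z$ one of $\Om,\pa_\mu$. These fields act on Cartesian components and commute with $\Box$, and $[Z,\pa]$ is a constant combination of translations. In the coordinates $(\tau,y)$ on $r<t$,
\begin{equation}\label{frame}
\pa_\tau=\frac\tau t\pa_t+\frac{y^i}\tau\Om_{0i},\qquad
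\pa_\mu=(\pa_\mu\tau)\pa_\tau+\frac{x^\nu}{\tau^2}(x_\mu\pa_\nu-x_\nu\pa_\mu),\qquad
\si\pa_{y_i}=\Om_{0i}+y^j\Om_{ij}.
\end{equation}
For any $A$ put $D_\tau=\pa_\tau-iA^\tau$ and $\triangle_A=\sum_iD_{\Om_{0i}}^2-\sum_{i<j}D_{\Om_{ij}}^2$. Then $D^\mu D_\mu=-D_\tau^2-3\tau^{-1}D_\tau+\tau^{-2}\triangle_A$. Since $t/\tau$ is constant on each ray $y=\mathrm{const}$,
\begin{equation}\label{ode}
(D_\tau^2+1)(t^{\frac32}\psi)=t^{\frac32}\big((1-D^\mu D_\mu)\psi+\tau^{-2}(\triangle_A+\tfrac34)\psi\big).
\end{equation}
For $A=0$ we have the hyperbolic Laplacian
\begin{equation}\label{lap}
\triangle_0=\si\big((\delta^{ij}-y^iy^j)\pa_{y_i}\pa_{y_j}-2y\cdot\nabla_y\big).
\end{equation}

\subsection{Energy and Sobolev inequalities}
Consider a graph $t=\ell(x)$ with $|\nabla\ell|\le1$ and $2\le\ell\le t_1$. The energy identity gives
\begin{equation}\label{flux}
\Big(\int_{t=\ell(x)}\big(|u|^2+(1-|\nabla\ell|^2)|\pa u|^2\big)dx\Big)^{\frac12}\les\|\pa^{\le1}u(2)\|_{L^2}+\int_2^{t_1}\|(1-\Box)u\|_{L^2}dt .
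\end{equation}
On a hyperboloid $H_\tau$ we have $1-|\nabla\ell|^2=\si$. The embeddings $\dot H^{1/2}\subset L^3$ and $L^{3/2}\subset\dot H^{-1/2}$ give, for $u$ vanishing at spatial infinity,
\begin{equation}\label{L3}
\|u(t)\|_{L^3}\les\|\pa u(2)\|_{L^{3/2}}+\int_2^t\|\Box u\|_{L^{3/2}}ds .
\end{equation}

Let $(t,x)\in H_\tau$, and let $\Sigma$ be the part of $H_\tau$ over a closed ball of radius $t/5$ containing $x$. On $\Sigma$ the time lies in $[\frac35t,\frac75t]$. In the coordinate $x$ on $H_\tau$, the boost $\Om_{0i}$ is $t\pa_i$. The rescaled embedding $H^2\subset L^\infty$ therefore gives
\begin{equation}\label{sob1}
t^{\frac32}|u(t,x)|\les\sum_{|I|\le2}\|\Om^Iu\|_{L^2(\Sigma,dx)} .
\end{equation}
Sobolev embedding on $\mathbb S^2$ and integration in $r$ from infinity give, for $p=2,3$ and $R^Iu\in L^p$,
\begin{equation}\label{sob2}
r^2|u(t,x)|^p\les\sum_{|I|\le2}\int_{|x'|\ge r}|R^Iu|^{p-1}|\nabla R^Iu|\,dx' .
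\end{equation}

\subsection{The Klein-Gordon equation near and outside the cone}
\begin{lem}\label{ext}
Let $(1-\Box)u=f$. For $r\ge t/2$,
\begin{equation}\label{cone}
u-\Big(1-\frac{t^2}{r^2}\Big)\pa_r^2u=f+O\big(r^{-1}|\pa Z^{\le1}u|\big).
\end{equation}
At each fixed time, for $p=2,3$,
\begin{equation}\label{max}
\sup_{r\ge t-1}r^p|u|\les M:=\sup_{r\ge t-1}\big(r^{p-1}|Z^{\le2}u|+r^p|f|\big).
\end{equation}
\end{lem}
\begin{proof}
Apply $\pa_t=r^{-1}\om^i\Om_{0i}-(t/r)\pa_r$ to $\pa_tu$ and then to $\pa_ju$. This gives $\pa_t^2u=(t/r)^2\pa_r^2u+O(r^{-1}|Z\pa u|)$. Also $\triangle_xu=\pa_r^2u+O(r^{-1}|R\nabla u|)$. Hence \eqref{cone}.

The bound $r^p|u|\les M$ is trivial for $r\le5$ and follows from \eqref{cone} for $t-1\le r\le t$. On $r\ge\max\{t,5\}$ the coefficient $c=1-t^2/r^2$ lies in $[0,1]$, and $(1-c\pa_r^2)r^{-p}\ge\frac12r^{-p}$. For large $C$, the function $g=\pm\Re u-CMr^{-p}$ thus satisfies $g\le c\pa_r^2g$, is nonpositive at the left endpoint, and tends to $0$ at infinity. It has no positive maximum, so $g\le0$. The same applies to $\Im u$.
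\end{proof}

\subsection{The wave equation}
\begin{lem}\label{wave}
Let $-\Box u=f$ and $0<\kappa<1$.
\begin{enumerate}
\item[(a)] If $|f|\le t^{-3}\mathbf 1_{r<t}$ and the data at $t=2$ vanish, then $|u|\les(t+r)^{-1}$.
\item[(b)] If $|f|\le(t+r)^{-3-\kappa}$, and $|u|+\langle r\rangle|\pa u|\le\langle r\rangle^{-1-\kappa}$ at $t=2$, then $|u|\les(t+r)^{-1}\qq^{-\kappa}$.
\item[(c)] If $R^Iu$ satisfies the hypotheses of \textup{(b)} for $|I|\le2$, then there is a continuous $F$ with $|F|\les\qq^{-\kappa}$ and
\[u=\chi(\qq/r)\,r^{-1}F(q,\om)+O((t+r)^{-1-\kappa}).\]
\end{enumerate}
\end{lem}
\begin{proof}
The mean of a radial function $g$ over the sphere of radius $b$ about $x$ is
\begin{equation}\label{mean}
\frac1{2rb}\int_{|r-b|}^{r+b}r'g(r')\,dr' .
\end{equation}
Insert this in Kirchhoff's formula. For a source point at time $s$ and radius $r'$, use the variables $\ell=s+r'\in[|q|,t+r]$ and $s-r'$. In (a) the second variable lies in $[0,|q|]$, so $|u|\les r^{-1}\int_{|q|}^{t+r}|q|\ell^{-2}d\ell\les(t+r)^{-1}$. In (b) it lies in $[-\ell,\ell]$, so the source contributes at most a multiple of
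\begin{equation}\label{int}
\frac1r\int_{|q|}^{t+r}\langle\ell\rangle^{-1-\kappa}d\ell\les(t+r)^{-1}\qq^{-\kappa}.
\end{equation}
By \eqref{mean}, $\pa u(2)$ contributes the same integral with $t-2$ in place of $t$, and $u(2)$ contributes $O((t+r)^{-1-\kappa})$.

For (c), part (b) shows that on $r\ge t/2$
\[(\pa_t-\pa_r)(\pa_t+\pa_r)(ru)=rf+r^{-1}\triangle_\om u=O\big((t+r)^{-2}\qq^{-\kappa}\big).\]
Integrating along incoming rays from $t=2$ gives $(\pa_t+\pa_r)(ru)=O((t+r)^{-1-\kappa})$. Integrating along outgoing rays then gives $ru=F+O((t+r)^{-\kappa})$. Where $\chi\ne1$ we have $\qq\gtrsim t+r$, and (b) suffices.
\end{proof}

\section{The existence result}

Fix $\eta>0$, much smaller than $\delta$, and set
\[|u|_k=\sum_{|I|\le k}t^{-\eta|I|}|Z^Iu| .\]
By the Leibniz rule, $|uv|_4\les|u|_4|v|_4$ and $|uv|_9\les|u|_4|v|_9+|u|_9|v|_4$. We write
\[a\wk b\quad\text{for}\quad |a|\les\ep\,t^{C\eta}\,b ,\]
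where $C$ is an absolute constant. We take $\eta$ so small that $C\eta<\delta$ in each of the finitely many uses. The \emph{interior} is the region $t-r\ge1$, where $\si\ge1/t$ and $\tau^2\ge t$. The \emph{exterior} is $t-r\le1$. Let $m=t^{-3/2}$ in the interior and $m=r^{-7/4}$ elsewhere.

\begin{prop}\label{decay}
Under \eqref{data} the solution is global, and
\begin{gather}
|A|_4\les\ep(t+r)^{-1},\qquad |\pa^{\le1}\phi|_4\les\ep m,\label{sharp}\\
Z^{\le5}\phi\wk r^{-2},\qquad\phi\wk r^{-3}\qquad\text{in the exterior},\label{out}\\
Z^{\le6}\phi\wk\si^{\frac12}t^{-\frac32},\qquad \pa_\tau^{\le1}Z^{\le4}\phi\wk\si t^{-\frac32}\qquad\text{in the interior}.\label{in}
\end{gather}
\end{prop}

\subsection{Initial data}
Let $(a_0,\dot a_0)$ be the data of $A_0$. The conditions $\Lambda=\pa_t\Lambda=0$ at $t=2$ read
\[\dot a_0=\pa^ia_i,\qquad(-\triangle_x+|\phi_0|^2)a_0=\Im\big(\phi_0\overline{\dot\phi_0}\big)-\pa^i\dot a_i .\]
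By McOwen's theorem \cite{M}, for $1<\gamma_0<3$ the Laplacian is an isomorphism from $H^{10,\gamma_0-2}$ onto the functions of integral zero in $H^{8,\gamma_0+2}$. Adjoining $\chi_{ex}(r-2)/r$ to the domain makes it an isomorphism onto all of $H^{8,\gamma_0+2}$, and $|\phi_0|^2$ is a small perturbation. So $a_0=c\,\chi_{ex}(r-2)/r+\tilde a_0$ with $|c|+\|\tilde a_0\|_{H^{10,\gamma_0-2}}\les\ep$. Integrating the equation gives $c=\q_0$.

We have $\Box A^C=0$ and $|Z^IA^C|\les\ep(t+r)^{-1}$. Put $\tilde A=A-A^C$ and $\kappa=(\gamma_0-1)/2$. Express higher time derivatives by \eqref{red}. The weighted Sobolev inequality and $\langle r\rangle^{-\gamma_0/2}\in L^6$ then give, at $t=2$,
\begin{equation}\label{init}
\|\pa^{\le1}Z^{\le9}\phi\|_{L^2}+\|\pa Z^{\le9}\tilde A\|_{L^{3/2}}\les\ep,\qquad |Z^{\le4}\tilde A|+\langle r\rangle|\pa Z^{\le4}\tilde A|\les\ep\langle r\rangle^{-1-\kappa}.
\end{equation}

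\subsection{Bootstrap argument}
To have \eqref{sob1} available up to the final time, we use slabs with a slightly curved top. Fix a smooth concave $k$ on $[0,\infty)$ with $k(s)=s$ on $[0,\frac14]$ and $k$ constant on $[\frac12,\infty)$. For $T\ge4$ let
\[\D_T=\big\{2\le t\le T\sqrt{1+k(r/T)^2}\big\}.\]
The tops form a uniformly spacelike foliation. Thus a linear equation can be estimated in $\D_T$ after setting its source to zero outside $\D_T$. If a time slice meets $\D_T$, its part $r\ge t/2$ lies in $\D_T$. If $(t,x)\in\D_T\cap H_\tau$, then $H_\tau$ stays below the top over $|x'|\le\max\{r,T/4\}$, and $t/5\le T/4$. So for $t\ge4$ the set $\Sigma$ in \eqref{sob1} can be chosen in $\D_T$.

Assume that in $\D_T$
\begin{equation}\label{boot}
|A|_4\le1,\qquad|\pa^{\le1}\phi|_4\le\ep^{\frac12}m .
\end{equation}
Local theory for semilinear wave equations gives \eqref{boot}, and all the bounds below, in $\D_4$. It also continues the solution along the foliation, with its regularity and spatial weights, as long as $A,\phi,\pa\phi$ stay bounded. By continuity in $T$, it suffices to derive \eqref{sharp}--\eqref{in} from \eqref{boot}. All norms below are restricted to $\D_T$.

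\subsubsection{The potential}
By \eqref{boot}, $|Z^IJ|\les\ep t^{\eta|I|}m^2$ for $|I|\le4$. Since $t^{\eta|I|}$ is nondecreasing, Lemma \ref{wave}(a),(b) and \eqref{init} give $|Z^I\tilde A|\les\ep t^{\eta|I|}(t+r)^{-1}$. This is the first bound in \eqref{sharp}.

\subsubsection{Energy}
Let $X=\sup_tt^{-\eta}\big(\||\pa^{\le1}\phi|_9\|_{L^2}+\||\tilde A|_9\|_{L^3}\big)$. The product rule gives
\[|N|_9\les\ep t^{-1}|\pa^{\le1}\phi|_9+\ep^{\frac12}m|A|_9,\qquad |J|_9\les\ep^{\frac12}m|\pa^{\le1}\phi|_9+\ep m^2|A|_9 .\]
Since $\|m\|_{L^6}+\|m/(t+r)\|_{L^2}\les t^{-1}$, H\"older's inequality yields
\[\|Z^IN\|_{L^2}+\|Z^IJ\|_{L^{3/2}}\les\ep^{\frac12}(X+\ep)\,t^{-1+\eta+\eta|I|},\qquad|I|\le9 .\]
By \eqref{flux}, \eqref{L3} and \eqref{init}, $X\les\ep+\ep^{1/2}X$. Hence $X\les\ep$. Now \eqref{flux} on hyperboloids together with \eqref{sob1}, and \eqref{sob2}, give
\begin{gather}
|Z^{\le7}\phi|+\si^{\frac12}|\pa Z^{\le7}\phi|\wk t^{-\frac32}\qquad\text{in the interior},\label{w1}\\
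Z^{\le7}\phi\wk r^{-1},\qquad Z^{\le6}A\wk r^{-\frac23}\qquad\text{for }r\ge t/2.\label{w2}
\end{gather}

\subsubsection{The exterior}
Here $Z^{\le5}N\wk r^{-2}$. Indeed, terms with at most four fields on each $A$ are $\wk r^{-1}\cdot r^{-1}$ by \eqref{w2}. The others are $\wk r^{-2/3}\cdot r^{-7/4}$ by \eqref{w2} and \eqref{boot}. So \eqref{max} with $p=2$ gives $Z^{\le5}\phi\wk r^{-2}$. Then $N\wk r^{-3}$, and \eqref{max} with $p=3$ gives $\phi\wk r^{-3}$. This proves \eqref{out}, and with it \eqref{sharp} in the exterior.

\subsubsection{The interior}
For $r\le t/2$, \eqref{in} is contained in \eqref{w1}. For $r\ge t/2$, \eqref{cone} gives
\[|Z^I\phi|\les\si|\pa Z^{\le|I|+1}\phi|+|Z^IN| .\]
For $|I|\le6$ we have $Z^IN\wk t^{-2/3}t^{-3/2}$ by \eqref{w1} and \eqref{w2}, which proves the first bound in \eqref{in}. For $|I|\le4$ we have $Z^IN\wk t^{-5/2}$, so $Z^I\phi\wk\si t^{-3/2}$. Finally $|\pa_\tau\psi|\les\si^{1/2}|Z\psi|$ by \eqref{frame}. This completes \eqref{in}.

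It remains to remove the loss $t^{C\eta}$. Let $\psi=Z^I\phi$ with $|I|\le4$, and put
\[\Psi=\si^{-\frac12}t^{\frac32}\psi,\qquad e=(|\Psi|^2+|D_\tau\Psi|^2)^{\frac12}.\]
Since $A$ is real, $|\pa_\tau e|\le|(D_\tau^2+1)\Psi|$. The bounds $t|A|_4\les\ep$ and \eqref{in} give $(\triangle_A+\frac34)\psi\wk\si^{1/2}t^{-3/2}$. In the Lorenz gauge,
\[(1-D^\mu D_\mu)\psi=Z^IN-2iA^\mu\pa_\mu\psi+A^\mu A_\mu\psi .\]
This vanishes if $|I|=0$, and is $O(\ep t^{\eta|I|-5/2})$ otherwise. So \eqref{ode} gives
\[|\pa_\tau e|\les\ep t^{C\eta}\tau^{-2}+\ep|I|\,t^{\eta|I|}\tau^{-1}.\]
Each ray enters the interior at the time $t_*=\max\{2,(1-|y|)^{-1}\}\sim\si^{-1}$. There $e\wk\si^{1/2}$ by \eqref{in}, so $e\les\ep$. Integrating, and using $t\le\tau^2$ in the first term, we find $e\les\ep t^{\eta|I|}$. Therefore
\[|\psi|+|\pa_\tau\psi|\les\ep\si^{\frac12}t^{\eta|I|-\frac32}.\]
By \eqref{frame}, $|\pa\psi|\les\si^{-1/2}|\pa_\tau\psi|+t\tau^{-2}|\Om\psi|$. The last term is $\wk\tau^{-1}t^{-3/2}$ by \eqref{in}, hence $O(\ep t^{-3/2})$. This proves \eqref{sharp} and Proposition \ref{decay}.\qed

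\section{Asymptotics}

\subsection{The scalar field}
In the interior let $\theta=\int A^\tau d\tau$, integrated along each ray from $t=t_*$, and let $\Phi=e^{-i\theta}t^{3/2}\phi$. In this subsection $|I|\le2$. Rotations commute with $\pa_\tau$ and preserve $t_*$, and $R^IA^\tau\wk\tau^{-1}$. So $R^I\theta\wk1$. By \eqref{ode},
\[(\pa_\tau^2+1)\Phi=e^{-i\theta}t^{\frac32}\tau^{-2}(\triangle_A+\tfrac34)\phi .\]
By \eqref{sharp} and \eqref{in}, $R^I$ of the right side is $\wk\si^{1/2}\tau^{-2}$. Its integral from $\tau$ to infinity is thus $\wk t^{-1}$. Variation of constants gives functions $b_\pm(y)$ with
\begin{equation}\label{Phi}
R^I\pa_\tau^{\le1}\big(\Phi-e^{i\tau}b_+-e^{-i\tau}b_-\big)\wk t^{-1}.
\end{equation}
Evaluating at $t=t_*$ and using \eqref{in}, we get $|R^Ib_\pm|\les\ep\si^{1-\delta}$.

We will take $a_\pm=\si^{3/4}e^{i\theta_\infty(y)}b_\pm$ with $\theta_\infty$ real. The bound on $a_\pm$, and the quantities \eqref{Jinf}, do not depend on $\theta_\infty$. By \eqref{frame},
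\[J_\mu=(\pa_\mu\tau)\,t^{-3}\,\Im(\Phi\,\overline{\pa_\tau\Phi})+\frac{x^\nu}{\tau^2}\,\Im\big(\phi\,\overline{(x_\mu D_\nu-x_\nu D_\mu)\phi}\big).\]
Replacing $\Phi$ by $e^{i\tau}b_++e^{-i\tau}b_-$ turns $\Im(\Phi\overline{\pa_\tau\Phi})$ into $|b_-|^2-|b_+|^2$, and the first term into $J^\infty_\mu$. The error is $\wk t^{-4}$ by \eqref{Phi}, and so is the second term by \eqref{in}. The same holds after applying $R^I$. In the exterior $R^IJ\wk r^{-4}$ by \eqref{out}. Also $|R^IJ^\infty|\les\ep^2t^{-3}\si$, which is $O(\ep^2t^{-4})$ for $0<t-r\le5$. Hence, everywhere,
\begin{equation}\label{JJ}
|R^I(J-J^\infty)|\les\ep(t+r)^{-4+\delta}.
\end{equation}

\subsection{The radiation field of the interior solution}
\begin{proof}[Proof of Proposition \ref{P1}]
Let $P=\si^{-2}\rho$ and $n(z)=(1,-z)$, so that $J^\infty_\mu=t^{-3}P(y)n_\mu(y)$. Write the source point in the retarded integral as $(s,sz)$, $|z|<1$. It lies on the backward cone of $(t,x)$ when $t-s=|x-sz|$, that is, when
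\[s=\frac{t^2-r^2}{t(1-y\cdot z+d)},\qquad d=d(y,z)=\sqrt{(1-y\cdot z)^2-(1-|y|^2)(1-|z|^2)} .\]
At this point $|x-sz|\,\pa_s(s+|x-sz|)=td$. Integrating in $s$ first, we obtain the Li\'enard-Wiechert formula
\begin{equation}\label{LW}
tA^M_\mu=\frac1{4\pi}\int\mathbf 1_{s>2}\,\frac{P(z)n_\mu(z)}{d(y,z)}\,dz .
\end{equation}
If $t-r\ge4$, then $s>0$ and $t-s<r+s$, so $s>2$. Thus $A^M_\mu=U_\mu(y)/\tau$ there, with
\begin{equation}\label{Umu}
U_\mu(y)=\frac{\si^{1/2}}{4\pi}\int\frac{P(z)n_\mu(z)}{d(y,z)}\,dz .
\end{equation}
We have $d^2=|y-z|^2-|(y-z)\times z|^2\ge(1-|z|^2)|y-z|^2$. So the integrands are $O(\ep^2|y-z|^{-1})$, hence uniformly integrable, and we may pass to limits under the integral. If $r\to\infty$ while $(q,\om)$ converges, then $d\to1-z\cdot\om$ and $s\to-q/(1-z\cdot\om)$. Therefore
\[F^M_\mu(q,\om)=\frac1{4\pi}\int_{z\cdot\om>1+q/2}\frac{P(z)n_\mu(z)}{1-z\cdot\om}\,dz ,\]
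and $\mathcal U_\mu$ is the same integral over the whole ball. Since $n_L=1-z\cdot\om$, \eqref{FML} follows.
\end{proof}

From now on $A^\infty_\mu=U_\mu(y)/\tau$ on all of $r<t$.

\subsection{The gauge potential and the phase}
Write $A=A^C+A^{Lin}+A^M+A^R$, where $-\Box A^R=J-J^\infty$ with zero data. By \eqref{JJ}, Lemma \ref{wave}(c) applies to $A^R$ with exponent $1-\delta$. This defines $F^R$ and, with Proposition \ref{P1}, proves \eqref{e1}.

In $t-r\le4$, $A^M$ is unchanged if $J^\infty$ is cut off to $t-r\le5$. The cut-off source satisfies the bound in \eqref{JJ}, so Lemma \ref{wave}(c) applies again. For $t-r\le4$ and $r\ge1$ the factor $\chi$ may be dropped, since $\qq\gtrsim r$ where $\chi\ne1$. This proves \eqref{e2} with $F^I_\mu=F^M_\mu+F^R_\mu+\q_0(\chi_{ex}-1)\delta_{0\mu}$.

Let $\kappa'=\min\{\kappa,1-\delta\}$. By Lemma \ref{wave}, \eqref{init} and Proposition \ref{P1}, $|A-A^\infty|\les\ep t^{-1}|q|^{-\kappa'}$ in the interior. Thus $\pa_\tau\theta=U/\tau+O(\ep\tau^{-1}|q|^{-\kappa'})$. Along a ray $|q|$ is proportional to $\tau$, so
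\[\theta=U(y)\ln\tau+\theta_\infty(y)+h,\qquad|h|\les\ep|q|^{-\kappa'}\le\ep .\]
Now \eqref{Phi} is \eqref{e3} in the interior. Elsewhere put $h=0$. There $\phi\wk r^{-3}$, and the main term of \eqref{e3} is $O(\ep t^{-3/2}\si^{1-\delta})$ for $0<\si\le2/t$ and zero for $r\ge t$. Both are absorbed in the remainder.

\subsection{Charge at infinity}
Lemma \ref{wave}(c) also applies to $A^{Lin}$. Hence $rA_\mu$ converges locally uniformly to a function $F^{tot}_\mu(q,\om)$, which tends to $\q_0\delta_{0\mu}$ as $q\to+\infty$ and to $\mathcal U_\mu$ as $q\to-\infty$. Fix $\om$. As $s\to\infty$, the divergence free fields $sA_\mu(s+t,s\om+x)$ converge locally uniformly to $F^{tot}_\mu(x\cdot\om-t,\om)$. The limit is divergence free, which says that $\pa_qF^{tot}_L=0$. So $\q_0=F^{tot}_L=\mathcal U_L$. By Proposition \ref{P1}, $\mathcal U_L=\q_\infty$. This proves \eqref{charge} and completes the proof of Theorem \ref{T1}.\qed

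\section{Scattering from infinity}

We prove the two parts of Theorem \ref{T2} together, setting
\[\text{(a)}\quad n=0,\ \beta=\tfrac23\quad\text{under \eqref{sd}};\qquad\qquad\text{(b)}\quad n=2,\ \beta=1\quad\text{under \eqref{sd} and \eqref{sd2}}.\]
Fix a small $\eta>0$ with $\la':=\la+2\eta<\min\{\beta,1-\gamma\}$. We work in $t\ge5$ and use the pointwise norm
\[[u]=\sum_{|I|\le n}t^{-\eta|I|}\big(|\Om^Iu|+t^{-\frac12}|\nabla\Om^Iu|\big),\qquad[uv]\les[u][v].\]

\subsection{Constructing the approximate potential}
For a function $G(q,\om)$ define the free wave
\[W[G](t,x)=\frac1{2\pi}\int_{\mathbb S^2}(\pa_qG)(x\cdot\xi-t,\xi)\,d\xi .\]
Let $\nabla_\om$ be the gradient on the sphere, viewed as a vector in $\mathbb R^3$. Differentiation under the integral gives
\begin{equation}\label{ZW}
\begin{gathered}
\pa^\mu W[G]=W[(1,\om)^\mu\pa_qG],\qquad RW[G]=W[RG],\\
\Om_{0i}W[G]=W\big[(\nabla_\om G)_i-\om_i(q\pa_qG+G)\big].
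\end{gathered}
\end{equation}
The last identity uses $\int_{\mathbb S^2}(\nabla_\xi-2\xi)g\,d\xi=0$ for $g(\xi)=(\pa_qG)(x\cdot\xi-t,\xi)$. We set
\[\Aa_\mu=A^M_\mu+W[G_\mu],\qquad G_\mu=F_\mu+\q_\infty\chi_{ex}\delta_{0\mu}.\]

\begin{lem}\label{LA}
We have $-\Box\Aa=J^\infty$, $\pa^\mu\Aa_\mu=0$ and $[\Aa]\les\ep/t$. For $t-r\ge1$, the difference $B=\Aa-A^\infty$ satisfies $[B]\les\ep t^{-1}|q|^{-1+\gamma}$.
\end{lem}
\begin{proof}
The current $J^\infty$ is $C^1$ and divergence free. So $\pa^\mu A^M_\mu$ is the free wave with data $(0,-J^\infty_0)$ at $t=2$. By the Radon inversion formula, the free wave with data $(0,g)$ at $t=2$ is $W$ applied to $\frac1{4\pi}\int_{x\cdot\om=q+2}g$. By \eqref{FML}, $F^M_L=\frac1{4\pi}\int_{x\cdot\om>q+2}J^\infty_0(2,x)\,dx$. Hence $\pa^\mu A^M_\mu=W[\pa_qF^M_L]$, and by \eqref{ZW} and \eqref{comp}
\[\pa^\mu\Aa_\mu=W[\pa_q(F^M_L+G_L)]=0 .\]

Next, \eqref{ZW} and \eqref{sd} give $|Z^{\le3}W[G]|\les\ep r^{-1}\int_{t-r}^{t+r}\langle\ell\rangle^{-2+\gamma}d\ell$. This is $O(\ep/r)$ for $r\ge t$, and $O(\ep t^{-1}\qq^{-1+\gamma})$ for $r\le t$ by \eqref{int}.

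Finally let $u=\pa^{\le1}\Om^IA^M$ with $|I|\le n$. Its source is $O(\ep^2t^{-3}\mathbf 1_{r<t})$, to which Lemma \ref{wave}(a) applies. At $t=2$, $u$ and $\pa u$ involve at most two derivatives of $J^\infty$, so they are $O(\ep^2(2-r)^{-1/2}\mathbf 1_{r<2})$. By \eqref{mean} they contribute $O(\ep^2/r)$, and only where $r\ge t-4\ge t/5$. So $|u|\les\ep^2/t$. The difference $A^M-A^\infty$ vanishes for $t-r\ge4$. By homogeneity, $A^\infty$ obeys the same bounds as $A^M$ for $1\le t-r\le4$.
\end{proof}

\subsection{Constructing the approximate scalar field}
Let $\varrho(y,z)$ be the hyperbolic distance. Then $(1-y\cdot z)/d(y,z)=\coth\varrho$, and \eqref{Umu} gives
\[U(y)=-\q_\infty-\frac1{4\pi}\int(\coth\varrho(y,z)-1)\,\rho(z)\,dH_1(z).\]
The kernel is Lorentz invariant and lies in $L^{3/2}(dH_1)$, while $\si^{1/2}\in L^3(dH_1)$. In both cases $|\Om^I\rho|\les\ep^2\si^{1/2}$ for $|I|\le n+3$. By H\"older's inequality,
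\begin{equation}\label{Ubd}
|\Om^IU|\les\ep^2,\qquad|I|\le n+3 .
\end{equation}
Let $\zeta$ be a smooth function of $t^\beta\si$, equal to $0$ for $t^\beta\si\le2$ and to $1$ for $t^\beta\si\ge3$. Put $\fa=\zeta\phi^{(0)}$. It is supported in $t-r\ge1$.

\begin{lem}\label{Lphi}
We have $[\pa^{\le1}\fa]\les\ep t^{-3/2}$, and
\[\big\|[(1-\Box)\fa-N(\Aa,\fa)]\big\|_{L^2}\les\ep t^{-1-\la'},\qquad[J(\Aa,\fa)-J^\infty]\les\ep^2t^{-4}(\ln t)\mathbf 1_{r<t}.\]
\end{lem}
\begin{proof}
Write $\fa=\sum_\pm e^{\pm i\tau}c_\pm$, where $c_\pm=\zeta\tau^{-3/2}e^{iU\ln\tau}a_\pm=O(\ep t^{-3/2}\si)$. By the hypotheses, \eqref{frame} and \eqref{Ubd}, we may apply up to $n+3$ of the operators $\tau\pa_\tau$, $\si\nabla_y$ and, in case (b), $\Om$, at the cost of a factor $\ln t$ each. Since $\pa=(\pa\tau)\pa_\tau+O(t^{-1})\nabla_y$, a derivative $\pa$ costs $(t\si)^{-1}\ln t$ on $c_\pm$ and $\si^{-1/2}$ on $e^{\pm i\tau}$. Both costs are $\les\si^{-1/2}\les t^{1/2}$. This gives the first claim. It also shows that each pointwise bound below holds for $[\,\cdot\,]$, because no term contains more than two derivatives of $c_\pm$.

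Use \eqref{ode} with $A=0$, and $(\Aa)^\tau=U/\tau+B^\tau$. The terms $\pm2Uc_\pm/\tau$ cancel, so the coefficient of $e^{\pm i\tau}$ in $(1-\Box)\fa-N$ is
\begin{multline*}
\pm2i(\pa_\tau\zeta)\tau^{-\frac32}e^{iU\ln\tau}a_\pm\ \pm\ 2B^\tau c_\pm\ -\ \tau^{-2}\triangle_0c_\pm\\
+\Big(\tau^{-\frac32}\pa_\tau^2(\tau^{\frac32}c_\pm)-\tfrac34\tau^{-2}c_\pm-2i(\Aa)^\mu\pa_\mu c_\pm+(\Aa)^\mu\Aa_\mu c_\pm\Big).
\end{multline*}
Up to factors $C\ep\ln^2t$, these four terms have the following sizes. We use \eqref{lap} for $\triangle_0$ in case (a), and its expression by $\Om$ in case (b). The $L^2$ norms are computed with $dx=t^3dy$ on $\si\ge2t^{-\beta}$.
\[
\begin{array}{l|l|l}
\text{term}&\text{pointwise}&L^2\text{ norm}\\\hline
\text{first}&t^{-5/2}\si^{1/2}\mathbf 1_{\si\le3t^{-\beta}}&t^{-1-\beta}\\
\text{second}&t^{-7/2+\gamma}\si^{-1/2+\gamma}&t^{-2+\gamma}\\
\text{third, case (a)}&t^{-7/2}\si^{-1}&t^{-5/3}\\
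\text{third, case (b), and fourth}&t^{-7/2}&t^{-2}
\end{array}
\]
This proves the second claim.

In $J(\Aa,\fa)$, the terms where $\pa_\mu$ falls on $e^{\pm i\tau}$ add up to $\zeta^2J^\infty_\mu$. The others are $O(\ep^2t^{-4}\ln t)$. Finally $|(1-\zeta^2)J^\infty|\les\ep^2t^{-3}\si^{3/2}\mathbf 1_{\si\le3t^{-\beta}}\les\ep^2t^{-4}$, and its gradient is $O(\ep^2t^{-4}\si^{1/2})$. In case (b) the same holds after applying $\Om^I$.
\end{proof}

\subsection{Backward estimate}
We look for a solution $(A,\phi)=(\Aa+v,\fa+w)$ of \eqref{red}. For $j=0,1$ let $\mathcal G_j$ be the solution operator of $j-\Box$ given by Duhamel's integral from $t=+\infty$. We solve
\begin{equation}\label{fix}
v=\mathcal G_0f,\quad w=\mathcal G_1g,\qquad f=J(A,\phi)-J^\infty,\quad g=N(A,\phi)-(1-\Box)\fa .
\end{equation}
On the sources used below, $\mathcal G_j$ commutes with $\Om$ and $\pa$. To see this, multiply the source by $\chi((t+\langle r\rangle)/s)$ and let $s\to\infty$, using dominated convergence.

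For $T\ge5$, with space-time norms taken over $[T,2T]\times\mathbb R^3$, let
\[\|u\|_Y=\|u\|_{L^2}+T^{-\frac12}\|\nabla u\|_{L^2},\qquad
\|u\|_{X_T}=\|\pa u\|_{L^\infty Y}+T^{-\frac14}\|\pa u\|_{L^4L^4}+T^{-\eta}\|u\|_{L^2L^\infty}.\]

\begin{lem}\label{lin}
Let $b>\frac12$. If $\|f\|_{L^1Y}\le T^{-b}$ for all $T$, then $\|\mathcal G_jf\|_{X_T}+j\|\mathcal G_jf\|_{L^\infty L^2}\les T^{-b}$. Also
\begin{equation}\label{L2}
\|\mathcal G_0f(t)\|_{L^2}\les\int_t^\infty\|f\|_{L^{6/5}}ds .
\end{equation}
\end{lem}
\begin{proof}
Solutions of $(j-\Box)u=0$ satisfy the global Strichartz estimates
\[\|\pa u\|_{L^4L^4}\les\|(ju,\pa u)(0)\|_{H^{1/2}},\qquad\|u\|_{L^pL^\infty}\les\|(ju,\pa u)(0)\|_{H^\nu}\quad\big(p>2,\ \nu>\tfrac12-\tfrac1p\big).\]
The first is from \cite{S}. The second is the sum over dyadic frequencies of the non-endpoint estimates in \cite{KT}. Take $\nu=\eta/2$ and $p$ close to $2$. Use H\"older's inequality in time and $\|\cdot\|_{H^s}\les T^{s/2}\|\cdot\|_Y$ for $0\le s\le1$. Then the norms in question are $\les\int_T^\infty\|f\|_Ydt$, with the norm $Y$ belonging to $T$. This integral is at most $\sum_{k\ge0}2^{k/2}(2^kT)^{-b}\les T^{-b}$. The bound \eqref{L2} follows from $L^{6/5}\subset\dot H^{-1}$.
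\end{proof}

We work in the ball $\mathcal N\le\ep^{1/2}$ of the Banach space with norm
\[\mathcal N=\sup_{T\ge5}\sum_{|I|\le n}T^{\la'-\eta|I|}\Big(\|\Om^I(v,w)\|_{X_T}+\|\Om^Iw\|_{L^\infty L^2}+T^{-\frac12}\|\Om^Iv\|_{L^\infty L^2}\Big).\]
We claim that, for $|I|\le n$,
\begin{equation}\label{claim}
\|\Om^I(f,g)\|_{L^1Y}+T^{-\frac12}\|\Om^If\|_{L^1L^{6/5}}\les(\ep+\ep^{\frac12}\mathcal N)\,T^{-\la'+\eta|I|}.
\end{equation}
Lemma \ref{Lphi} handles the terms free of $v$ and $w$. The remaining terms are products. Each $\Om$ costs $T^\eta$ on whichever factor it falls, so it suffices to treat $|I|=0$. We ignore complex conjugation.

\emph{The terms $\Aa\pa w$, $\fa\pa w$, $w\pa\fa$, $v\pa\fa$.} By Lemmas \ref{LA} and \ref{Lphi}, their $L^1Y$ norms are
\[\les\ep\|\pa^{\le1}w\|_{L^\infty Y}+\ep T^{-\frac12}\|v\|_{L^\infty Y}\les\ep\mathcal NT^{-\la'}.\]

\emph{The terms $u\pa w$ with $u=v$ or $u=w$.} Since $\la'>\frac12+\eta$,
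\[\|u\pa w\|_{L^1Y}\les T^{\frac12}\|u\|_{L^2L^\infty}\|\pa w\|_{L^\infty Y}+\|\nabla u\|_{L^4L^4}\|\pa w\|_{L^4L^4}\les\mathcal N^2T^{\frac12+\eta-2\la'}\le\mathcal N^2T^{-\la'}.\]

\emph{Cubic terms.} In such a term, or in $T^{-1/2}\nabla$ of it, put one factor $v$ or $w$ in $L^\infty L^2$, choosing the differentiated one if there is one. It is $O(\mathcal NT^{1/2-\la'})$. Each of the other two factors is $O(\ep^{1/2}T^{-1/2})$ in $L^2L^\infty$.

\emph{The $L^1L^{6/5}$ norm.} Each remaining term of $f$ is one of $\fa,\pa\fa,w$ times one of $w,\pa w,\Aa w,vw,v\fa$. The first factor is $O(\ep^{1/2}T^{-1/2})$ in $L^\infty L^3$, and the second is $O(\mathcal NT^{1-\la'})$ in $L^1L^2$.

This proves \eqref{claim}. The estimates are multilinear, so they also bound differences, with Lipschitz constant $O(\ep^{1/2})$. Since $\la'-\eta|I|\ge\la>\frac12$, Lemma \ref{lin} shows that \eqref{fix} defines a contraction. Its fixed point has $\mathcal N\les\ep$.

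\subsection{The original system}
By Lemma \ref{LA}, $\Lambda=\pa^\mu v_\mu$, which is bounded in $L^2$. By \eqref{gauge} and $\pa^\mu J^\infty_\mu=0$, we have $\Lambda=-\mathcal G_0(|\phi|^2\Lambda)$. Since $\|\phi\|_{L^6}\les\ep t^{-\la}$, \eqref{L2} gives
\[\sup_t\|\Lambda\|_{L^2}\les\sup_t\|\Lambda\|_{L^2}\int_5^\infty\|\phi\|_{L^6}^2dt\les\ep^2\sup_t\|\Lambda\|_{L^2}.\]
So $\Lambda=0$, and $(A,\phi)$ solves \eqref{mkg} for $t\ge5$.

At $t=5$ the Cauchy data are $O(\ep)$ in $H^2\times H^1$ on every unit ball. For $A^M$ this follows from the energy inequality, as $J^\infty\in C^1$. Local theory and finite speed of propagation extend the solution to $0\le t\le5$, and \eqref{gauge} preserves the gauge.

\subsection{Estimates of the remainders}\label{rem}
We first compare $\Aa$ with $A^{(0)}$. Let $\bar G(q,p)$ be the mean of $G(q,\cdot)$ over the circle $\xi\cdot\om=p$. Then $W[G]=\int_{-1}^1(\pa_q\bar G)(rp-t,p)\,dp$, so
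\[rW[G]=G(r-t,\om)-G(-r-t,-\om)-\int_{-1}^1(\pa_p\bar G)(rp-t,p)\,dp .\]
In particular $W[\chi_{ex}]=\chi_{ex}(q)/r$. Since $\pa_p((1-p^2)\pa_p\bar G)$ is the mean of $\triangle_\om G$, we have $|\pa_p\bar G|\le\sup_\om|\triangle_\om G|$. Apply this with $G=F$ and with $G=(1,\om)^\mu\pa_qF$ for $r\ge t/2$. For $r\le t/2$ use the bound on $W$ in the proof of Lemma \ref{LA}. We obtain
\begin{equation}\label{d1}
|\pa^{\le1}(\Aa-A^{(0)})|\les\ep(t+r)^{-2+\gamma},
\end{equation}
which is $O(\ep t^{-1/2+\gamma})$ in $L^2$. Next, for $r<t$,
\begin{equation}\label{d2}
|\phi^{(0)}|\les\ep t^{-\frac32}\si,\qquad|\pa\phi^{(0)}|\les\ep t^{-\frac32}\big(\si^{\frac12}+t^{-1}(1+|\ln\tau|)\big).
\end{equation}
So $\phi^{(0)}-\fa=(1-\zeta)\phi^{(0)}$ is $O(\ep t^{-3/2-\beta})$ pointwise, and $O(\ep t^{-\beta})$ in $L^2$ together with its first derivatives. With $\mathcal N\les\ep$, this proves \eqref{conv}.

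In case (b) it remains to bound $v$ and $w$ pointwise. For $r\ge t$, \eqref{sob2} gives $r|w|\les\ep t^{-\la}$ and $r|v|\les\ep t^{1/4-\la}$. For $r<t$, let $\Sigma$ be as in \eqref{sob1} and $|I|\le2$. The time-reversed form of \eqref{flux}, with \eqref{claim}, gives $\|\Om^Iw\|_{L^2(\Sigma)}\les\ep t^{-\la}$. The fundamental theorem of calculus in time gives
\[\|\Om^Iv\|^2_{L^2(\Sigma)}\les\int_{3t/5}^{7t/5}\|\Om^Iv\|_{L^2}\big(t^{-1}\|\Om^Iv\|_{L^2}+\|\pa_t\Om^Iv\|_{L^2}\big)ds\les\ep^2t^{\frac32-2\la}.\]
Now \eqref{sob1} and \eqref{d1} prove \eqref{conv2}. This completes the proof of Theorem \ref{T2}.\qed

\medskip
We finally verify Remark \ref{R3}. The potential in \cite{C} is $A'=A^{(0)}+\chi(\qq/r)r^{-2}F^{(1)}$, where $2\pa_qF^{(1)}=\triangle_\om F$, say with $F^{(1)}(0,\om)=0$. The extra term obeys the bound in \eqref{d1}. The phase in \cite{C} is a primitive of $(A')^\tau$ along rays, with the constant left open. Put $k=x^\mu(A'_\mu-A^\infty_\mu)$. The bounds on $A^M$ in Lemma \ref{LA} and the homogeneity of $A^\infty$ give $|k|+|q||\pa k|\les\ep\qq^{-1+\gamma}$ for $r<t$. So one primitive is $U\ln\tau+h$, where
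\[h=\int_1^\infty k(st,sx)\frac{ds}s,\qquad|h|+|q||\pa h|\les\ep\qq^{-1+\gamma}\ln(2+|q|^{-1}).\]
By \eqref{d2}, $(e^{ih}-1)\phi^{(0)}$ is $O(\ep t^{-5/2+\gamma})$ pointwise, and $O(\ep t^{-1+\gamma})$ in $L^2$ together with its first derivatives. Thus \eqref{conv} and \eqref{conv2} hold for this profile too.

\end{document}
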